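\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{A short proof of purity for break points of Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang's purity theorem says that a break point of the Newton polygon of an
$F$-crystal over a locally noetherian scheme cannot disappear only in
codimension at least 2. We deduce it from the Dieudonn\'e--Manin
classification, Cohen's structure theorem and three elementary estimates on
Witt vectors. The proof uses no fundamental groups, no resolution of
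singularities, and no isogeny, filtration or specialization theorem for
families of $F$-crystals.
\end{abstract}

\subjclass[2020]{Primary 14F30; Secondary 13F35}
\keywords{$F$-crystal, Newton polygon, purity, Witt vector}

\maketitle

\section{Introduction}

De Jong and Oort \cite[Theorem 4.1]{dJO} proved that if the Newton polygon of
an $F$-crystal jumps, then it jumps already in codimension 1. Yang
\cite[Theorem 1.1]{Yang} proved the same for each break point separately. The
purpose of this paper is to give a simpler proof of Yang's result, which is the
following theorem.

\begin{thm}[Yang]\label{main}
Let $\mathcal{E}$ be an $F$-crystal over a locally noetherian scheme $S$ of
characteristic $p$, and let $U$ be an open neighborhood of a point $s\in S$.
Suppose that $P$ is a break point of $NP(\mathcal{E})_x$ for every
$x\in U\setminus\{s\}$. If $\codim(\overline{\{s\}}\cap U,U)\geq 2$, then $P$
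is a break point of $NP(\mathcal{E})_s$.
\end{thm}

The proof in \cite{Yang} relies on de Jong's extension theorem for
homomorphisms of $F$-crystals \cite{dJ}, on resolution of surface
singularities, and on the theorem of \cite[Section 3]{dJO} about
$\mathbb{Z}_p$-coverings of a punctured surface. Li and Vasiu \cite{Li,LV},
following the method of Vasiu \cite{Vasiu}, proved the stronger statement that
the locus where $P$ is a break point is affine over $S$. They use the
specialization, isogeny and Hodge--Newton theorems of Katz
\cite[2.3.1, 2.6.1, 2.4.2]{Katz} and Vasiu's lifting theorem for truncated
homomorphisms \cite[5.1.1]{Vasiu}, and they glue such homomorphisms to a
section of a group scheme. Other proofs are known in special cases: for break
points on the horizontal axis (Zink, Deligne and Vasiu; see
\cite[Sections 1 and 4]{LV}), for the de Jong--Oort theorem in the case of
$p$-divisible groups (Zink \cite{Zink}), and for isocrystals on smooth
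varieties (Kedlaya \cite[Theorem 3.12 and Remark 5.2]{Ked}).

Our argument runs as follows. An exterior power reduces us to $P=(1,m)$. Over an
algebraically closed field, $(1,m)$ is a break point exactly when the matrix
$A_n$ of $p^{-mn}F^n$ is asymptotically of rank one, in the sense that
\[
A_n-v\,\sigma^n(w)\longrightarrow 0,\qquad wv=1
\]
for some column $v$ and some row $w$. Choose $v$ and $w$ at the generic point.
Since $A_n$ has no poles, and $\sigma^n$ multiplies the orders of zeros and
poles by $p^n$, one sees directly that $v$ and $w$ have no pole along a divisor
at which the break point survives. On a normal base they are therefore defined
everywhere, and the two relations can be specialized to $s$.

An example shows what happens along a divisor at which the break point is lost.
Let $F$ have the matrix
$\left(\begin{smallmatrix}[t]&p\\1&0\end{smallmatrix}\right)$. The slopes are
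$0,1$ for $t\neq0$ and $\frac12,\frac12$ for $t=0$. With $m=0$ and
$\tau^{p-1}=t$, one can take
\[
v\equiv\begin{pmatrix}\tau^{-1}\\ \tau^{-p}\end{pmatrix},\qquad
w\equiv(\tau,\ 0)\pmod p .
\]
Thus at $t=0$ the row $w$ has a zero and the column $v$ has a pole.

The closest earlier proof is that of \cite[Section 3]{LV}. The plan of
extending a generic homomorphism across the points of codimension 1, and then
appealing to normality, comes from \cite{Vasiu,Zink,LV}. The reduction by
exterior powers is the one in \cite{Yang}. Reading slopes from the iterates of
$F$ goes back at least to \cite[1.4]{Katz}, and estimating Witt vectors by their
first few digits is a standard technique (compare \cite{dJ}). Over the
perfection of $k[[t]]$, the splitting expressed by our
Proposition~\ref{integral} is known from Katz's theorems; see
\cite[Proposition 1]{LV}. What seems to be new is the use of the displayed
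relations, which both prove that proposition directly and carry the break point
to $s$.

Section 2 characterizes the break point $(1,m)$ in terms of $v$ and $w$.
Section 3 records two standard facts about valuations. Section 4 contains the
three estimates, and Section 5 completes the proof of Theorem~\ref{main}. A
final remark recovers the affineness theorem of Li and Vasiu by the same method.

\section{Results on F-crystals}

\subsection{Conventions}
All schemes have characteristic $p$. As in \cite{Yang}, $F$-crystals are finite
locally free and nondegenerate, and $NP(\mathcal{E})_x$ is the Newton polygon of
the fiber of $\mathcal{E}$ at a geometric point over $x$. A polygon with slopes
$\lambda_1\leq\dots\leq\lambda_r$ has the \emph{break point} $(i,m)$ if
$\lambda_1+\dots+\lambda_i=m$ and $\lambda_i<\lambda_{i+1}$. In that case $m$ is
an integer. We put $\lambda_{r+1}=\infty$, so the right endpoint is allowed.

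\subsection{}\label{digits}
For a perfect ring $R$, put $B(R)=W(R)[1/p]$ and let $\sigma$ be its Frobenius
automorphism. Every $z\in B(R)$ has a unique Teichm\"uller expansion
\[
z=\sum_{j\gg-\infty}p^j[z^{(j)}],\qquad z^{(j)}\in R
\]
\cite[Chapter II]{Serre}. We call the $z^{(j)}$ the \emph{digits} of $z$. A
homomorphism of perfect rings acts digit by digit; in particular $\sigma$ raises
each digit to the $p$th power. A sequence in $B(R)$ \emph{tends to $0$} if, for
each $N$, almost all of its terms lie in $p^NW(R)$. For matrices this is meant
entrywise.

Let $R\subset K$ be perfect rings. Then $B(R)$ consists of the elements of
$B(K)$ whose digits lie in $R$, and $B(R)\cap p^NW(K)=p^NW(R)$. Hence a sequence
in $B(R)$ which tends to $0$ in $B(K)$ also tends to $0$ in $B(R)$.

\subsection{}\label{matrix}
Let $\mathcal{E}$ be an $F$-crystal of rank $r$ over $\Spec R$, with $R$
perfect. Evaluating it on the thickenings $W(R)/p^N$ gives a finite projective
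$W(R)$-module $M$ with a $\sigma$-linear endomorphism $F$, compatibly with base
change to other perfect rings \cite[2.1]{Katz}. If the vector bundle $M/pM$ is
free, then so is $M$. This is the case, for instance, when $\mathcal{E}$ is
pulled back from a local scheme. After choosing a basis we then have
$F(x)=A\sigma(x)$ on columns, and we say that $\mathcal{E}$ \emph{has the
matrix} $A$.

Fix an integer $m$. \emph{From now on, $n$ runs through the positive multiples
of $r!$.} The matrix of $p^{-mn}F^n$ is
\[
A_n=p^{-mn}A\,\sigma(A)\cdots\sigma^{n-1}(A),
\]
and its entries lie in $B(R)$.

\begin{prop}\label{criterion}
Let $\mathcal{E}$ be an $F$-crystal with matrix $A$ over an algebraically closed
field $k$. Then $(1,m)$ is a break point of its Newton polygon if and only if
there are a column $v$ and a row $w$ with entries in $B(k)$ such that
\begin{equation}\label{star}
wv=1\qquad\text{and}\qquad A_n-v\,\sigma^n(w)\longrightarrow0 .
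\end{equation}
When this holds, $A_n$ does not tend to $0$.
\end{prop}

\begin{proof}
By the Dieudonn\'e--Manin classification \cite{Manin}, $B(k)^r$ has a basis
$e_1,\dots,e_r$ with $F^{r!}e_i=p^{r!\lambda_i}e_i$. Let $G$ be the matrix with
these columns. Then
\[
A_n=G\,D_n\,\sigma^n(G^{-1}),\qquad
D_n=\diag\bigl(p^{n(\lambda_1-m)},\dots,p^{n(\lambda_r-m)}\bigr).
\]
We use repeatedly that $\sigma$ preserves the $p$-adic valuation.

If $(1,m)$ is a break point, then $D_n\to\diag(1,0,\dots,0)$. So $A_n$ does not
tend to $0$, and \eqref{star} holds with $v$ the first column of $G$ and $w$ the
first row of $G^{-1}$.

Conversely, assume \eqref{star} and put $x=G^{-1}v$, $y=wG$. Then $yx=1$ and
$D_n-x\,\sigma^n(y)\to0$. The valuation of $x_i\sigma^n(y_j)$ does not depend on
$n$, so the entries off the diagonal give $x_iy_j=0$ for $i\neq j$. Choose $l$
with $x_ly_l\neq0$; then $x_i=y_i=0$ for $i\neq l$. The diagonal entries now
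give $\lambda_l=m$ and $\lambda_i>m$ for $i\neq l$.
\end{proof}

\section{Facts about Valuations}

\subsection{}\label{norms}
Let $K$ be an algebraically closed field of characteristic $p$. By a
\emph{valuation ring of $K$} we always mean the ring $V=\{t\in K:|t|\leq1\}$ of
a real nonarchimedean absolute value, possibly trivial. It is perfect, and its
residue field is algebraically closed. Its \emph{center} on a subring
$C\subset V$ is the prime ideal $\{t\in C:|t|<1\}$.

For $z\in W(K)$ and $N\geq1$, put
\[
\|z\|_N=\max_{0\leq j<N}|z^{(j)}| .
\]
This depends only on $z$ modulo $p^N$. For $t\in K$, we have $\|z\|_N\leq|t|$ if
and only if $z\in[t]W(V)+p^NW(K)$. Since every value of $\|\cdot\|_N$ has the
form $|t|$, it follows that
\begin{gather*}
\|z\pm z'\|_N\leq\max(\|z\|_N,\|z'\|_N),\qquad
\|zz'\|_N\leq\|z\|_N\|z'\|_N,\\
\|\sigma(z)\|_N=\|z\|_N^{\,p}.
\end{gather*}
For a matrix over $W(K)$ we take the maximum over the entries, and the same
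rules hold.

The next lemma is the only place where the codimension matters.

\begin{lem}\label{hartogs}
Let $C$ be a complete noetherian local domain of characteristic $p$ and
dimension $d\geq2$. Let $K$ be an algebraic closure of its fraction field, and
let $R$ be the integral closure of $C$ in $K$. Then $R$ is the intersection of a
family of valuation rings of $K$, none of which has the maximal ideal of $C$ as
its center.
\end{lem}

\begin{proof}
By Cohen's structure theorem, $C$ is finite over a subring
$C_0=k[[t_1,\dots,t_d]]$ with $k$ a field, and $C_0$ is factorial
\cite[Theorems 29.4 and 20.3]{Mat}. Let $K_0$ be the fraction field of $C_0$.
Consider all extensions to $K$ of the $\pi$-adic absolute values of $K_0$, where
$\pi$ runs through the prime elements of $C_0$. Each of their valuation rings
$V$ is integrally closed and contains $C_0$, so it contains $R$. Its center on
$C_0$ is $(\pi)$, which is not maximal because $d\geq2$. Hence its center on $C$
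is not maximal.

If $t\in K$ lies in every $V$, then so do its conjugates over $K_0$, because
$\operatorname{Aut}(K/K_0)$ permutes the family. The coefficients of the minimal
polynomial of $t$ over $K_0$ therefore lie in $\bigcap_\pi(C_0)_{(\pi)}=C_0$.
Thus $t\in R$.
\end{proof}

\section{Vectors Associated to a Break Point}

\begin{prop}\label{integral}
Let $V\subset K$ be as in \ref{norms}, and let $\mathcal{E}$ be an $F$-crystal
over $\Spec V$ with matrix $A$. Let $v$ and $w$ satisfy \eqref{star} over
$B(K)$. If $(1,m)$ is a break point of the Newton polygon at the closed point of
$\Spec V$, then the entries of $v$ and $w$ lie in $B(V)$.
\end{prop}

\begin{proof}
Choose integers $a,b$ such that $x=p^av$ and $y=p^bw$ have entries in $W(K)$ and
some entry $x_i$ is a unit of $W(K)$. It suffices to show that all digits of $x$
and $y$ lie in $V$.

Put $H_n=p^{a+b}A_n$. For each fixed $N$ and all large $n$, the entries of
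$H_n-x\,\sigma^n(y)$ lie in $p^NW(K)$. For such $n$ the entries of $H_n$ lie in
$W(K)\cap B(V)=W(V)$, and so
\begin{equation}\label{bound}
\|x\,\sigma^n(y)\|_N=\|H_n\|_N\leq1 .
\end{equation}
In each of the following estimates, $N$ is arbitrary but fixed, and $n$ is large
in terms of $N$.

\smallskip
(a) \emph{All digits of $y$ lie in $V$.} By \eqref{bound},
\[
\|y\|_N^{\,p^n}=\|x_i^{-1}\cdot x_i\sigma^n(y)\|_N\leq\|x_i^{-1}\|_N .
\]
The right side does not depend on $n$. Hence $\|y\|_N\leq1$.

\smallskip
(b) \emph{Some digit of $y$ is a unit of $V$.} Otherwise $\|y\|_N<1$ for every
$N$, and for large $n$ we get
\[
\|H_n\|_N\leq\|x\|_N\,\|y\|_N^{\,p^n}<1 .
\]
This says that the image of $H_n$ over $W(\kappa)$ is divisible by $p^N$, where
$\kappa$ is the residue field of $V$. So the image of $A_n$ over $B(\kappa)$
tends to $0$. By the last assertion of Proposition~\ref{criterion}, this
contradicts the hypothesis at the closed point.

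\smallskip
(c) \emph{All digits of $x$ lie in $V$.} Take an entry $y_j$ with a unit digit,
and cut its expansion at the first such digit. This gives $y_j=z+p^cu$, where
$c\geq0$, all digits of $z\in W(V)$ have absolute value less than $1$, and $u$
is a unit of $W(V)$. Then
\[
p^cx=\sigma^n(u^{-1})\bigl(x\,\sigma^n(y_j)-x\,\sigma^n(z)\bigr).
\]
Since $\|\sigma^n(u^{-1})\|_N\leq1$ and $\|z\|_N<1$, it follows from
\eqref{bound} that for large $n$
\[
\|p^cx\|_N\leq\max\bigl(1,\ \|x\|_N\,\|z\|_N^{\,p^n}\bigr)=1 .
\]
As $N$ is arbitrary, all digits of $p^cx$, and hence of $x$, lie in $V$.
\end{proof}

\begin{cor}\label{everywhere}
Let $R$ be the intersection of a family of valuation rings $V$ of $K$, and let
$\mathcal{E}$ be an $F$-crystal with matrix $A$ over the perfect ring $R$.
Suppose that $(1,m)$ is a break point at the generic point of $\Spec R$ and at
the center of each $V$. Then it is a break point at every point of $\Spec R$.
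\end{cor}

\begin{proof}
Proposition~\ref{criterion} provides $v$ and $w$ satisfying \eqref{star} over
$B(K)$. By Proposition~\ref{integral}, their digits lie in every $V$, and
therefore in $R$. By \ref{digits}, the relations \eqref{star} hold over $B(R)$.
They are preserved by any homomorphism from $R$ to an algebraically closed
field, so Proposition~\ref{criterion} gives the result.
\end{proof}

\section{The proof}

We prove Theorem~\ref{main}. Write $P=(i,m)$.

\smallskip
Step 1: \emph{We may assume that $i=1$.} If $\mathcal{E}$ has slopes
$\lambda_1\leq\dots\leq\lambda_r$ at a point, then the two smallest slopes of
$\wedge^i\mathcal{E}$ there are $\mu=\lambda_1+\dots+\lambda_i$ and
$\mu+\lambda_{i+1}-\lambda_i$. So $(i,m)$ is a break point for $\mathcal{E}$
exactly where $(1,m)$ is a break point for $\wedge^i\mathcal{E}$. We replace
$\mathcal{E}$ by $\wedge^i\mathcal{E}$.

\smallskip
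Step 2: \emph{The case $i=1$.} By hypothesis $\dim\mathcal{O}_{S,s}\geq2$, so
the completion of $\mathcal{O}_{S,s}$ has a quotient $C$ which is a domain of
dimension at least $2$. The morphism $\Spec C\to S$ sends the closed point to
$s$ and all other points into $U\setminus\{s\}$.

Take $R\subset K$ and the family of valuation rings from Lemma~\ref{hartogs}.
The pullback of $\mathcal{E}$ to $\Spec R$ has a matrix, because $C$ is local.
The generic point of $\Spec R$ and the centers of the valuation rings lie over
nonclosed points of $\Spec C$, so $(1,m)$ is a break point at all of them. By
Corollary~\ref{everywhere}, it is a break point at every point of $\Spec R$.
Since $R$ is integral over $C$, one of these points lies over the closed point
of $\Spec C$, and hence over $s$. Thus $(1,m)$ is a break point of
$NP(\mathcal{E})_s$. \qed

\begin{rem}
Corollary~\ref{everywhere} also gives the theorem of Li and Vasiu
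\cite[Theorem 1]{LV} for $F$-crystals: \emph{the reduced subscheme $T\subset S$
on which $P$ is a break point is affine over $S$.} This deduction needs three
more standard results, none of which was used above.
\begin{enumerate}
\item The set $T$ is locally closed, by the Grothendieck--Katz specialization
theorem (\cite[2.3.1]{Katz}; see \cite[2.3]{LV}).
\item If $X\to Y$ is integral and surjective and $X$ is affine, then $Y$ is
affine \cite[Tag 05YU]{Stacks}.
\item The normalization of a noetherian domain $C$ is a Krull domain
\cite[(33.10)]{Nagata}. By the minimal polynomial argument of
Lemma~\ref{hartogs}, it follows that in an algebraic closure $K$ of the fraction
field, an element lying in all valuation rings $V\supset C$ is integral over
$C$.
\end{enumerate}
We may assume that $P=(1,m)$, that $S=\Spec C$, and that the vector bundle on
$S$ underlying $\mathcal{E}$ is free. By (2), it suffices to show that each
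irreducible component of $T$ is affine. Replacing $S$ by the closure of a
component, we may assume by (1) that $C$ is a domain and that $T$ is open and
dense. Let $R$ be the intersection of all valuation rings $V\supset C$ of $K$
with center in $T$. By Corollary~\ref{everywhere}, the morphism $\Spec R\to S$
factors through $T$. If $0\neq f\in C$ and $\Spec C[1/f]\subset T$, then
$R[1/f]$ is an integral extension of $C[1/f]$ by (3). So $\Spec R\to T$ is
integral and surjective, and $T$ is affine by (2).
\end{rem}

\end{document}
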